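\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\din}{\delta_{\mathrm{in}}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Cl}{\mathsf C_l}
\newcommand{\Cw}{\mathsf C_\omega}

\title[A short proof of self-similar blowup for 3D Euler]{Self-Similar Blowup for 3D Incompressible Euler with $C^{1,1/3-}$ Velocity: A Short Analytic Proof}
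\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Chen's theorems on the axisymmetric Euler equations without swirl. For every $\al<\frac13$ there is a $C^\al$ self-similar vorticity profile, and there is asymptotically self-similar blowup from $C_c^\al$ vorticity. As $\al\to\frac13$, the spatial blowup rate is asymptotic to $\frac89(\frac13-\al)^{-1}$ and the profiles converge, with a rate, to $r^{1/3}$ times a smooth 1D profile. No computer assistance is used. The 1D profile is found among completely monotone functions, and a maximum principle shows that it is nondegenerate. The lifting to 3D and the stability argument use only weighted pointwise bounds on the vorticity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem for ideal fluids is to describe how a solution of the 3D incompressible Euler equations can lose regularity in finite time. For axisymmetric flows without swirl, the vorticity is $\om^\theta(r,z)e_\theta$ and the equations become
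\begin{equation}\label{euler}
\pa_t\om^\theta+(u^r\pa_r+u^z\pa_z)\om^\theta=\frac{u^r}{r}\,\om^\theta .
\end{equation}
Solutions with $C_c^\al$ initial vorticity are global when $\al\ge\frac13$ \cite{Dan,SWZ}.

Elgindi \cite{Elg} proved self-similar blowup for \eqref{euler} when $\al$ is small, and Elgindi--Ghoul--Masmoudi \cite{EGM} localized it to finite energy. Hou--Zhang \cite{HZ} then gave numerical evidence of blowup for $\al$ up to nearly $\frac13$. Their solutions have the form $\om^\theta=r^\al\Om$, with $\Om$ regular and increasingly one-dimensional as $\al$ grows.

Three independent works of 2026 cover all $\al<\frac13$. Shkoller \cite{Shk} used a Lagrangian method. Chen \cite{ChenI,ChenII} constructed the Hou--Zhang profiles and found their limit as $\al\to\frac13$. Shao--Wei--Zhang--Zhang \cite{SWZZ} analytically constructed a different family of profiles, smooth away from the origin, and proved their finite codimension stability. A multiscale construction was given later by Bang--Cheskidov \cite{BC}.

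\subsection{Motivation}
Among these works, Chen's is the one that describes the limit of the Hou--Zhang profiles at the threshold. It rests on a 1D profile and a contraction estimate obtained with computer assistance \cite{ChenI}. The passage to 3D in \cite{ChenII} then requires a long series of anisotropic estimates for derivatives of the vorticity. The proof in \cite{SWZZ} needs no computer, but it also propagates derivative bounds and does not treat this limit.

\begin{ques}\label{q}
Can the profiles, their limit and the blowup all be obtained by hand, with fixed-point and stability arguments that involve only pointwise bounds on the vorticity?
\end{ques}

\subsection{Main result}
We answer Question \ref{q} by reproving \cite[Theorems 1.1 and 1.2]{ChenII}. Throughout, $x=(r,z)$, $\e=\frac13-\al$ and $\delta=10^{-5}$. The limiting 1D profile equation for an odd function $W$ is
\begin{equation}\label{1Dintro}
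3V\pa_zW=(4-\pa_zV)W,\qquad V(z)=z+\int_0^\infty\big(\tfrac23zy^{-2/3}-|z+y|^{1/3}+|z-y|^{1/3}\big)W(y)\,dy .
\end{equation}

\begin{thm}\label{thm1}
Equation \eqref{1Dintro} has an odd $C^\infty$ solution $W_0$, positive for $z>0$, with $\pa_zW_0(0)=1$ and $z^{1/3}W_0=6+O((\log z)^{-1/3})$ as $z\to\infty$. There is $\bar\e>0$ such that the following holds for $0<\e<\bar\e$.
\begin{enumerate}[label=(\roman*),leftmargin=2em,font=\normalfont]
\item \emph{\bf Blowup scaling.} Equation \eqref{euler} has a nontrivial solution
\[
\om^\theta(t,x)=\frac1{1-t}\,\om_{*,\al}\Big(\frac{x}{(1-t)^{\mathsf c_\al}}\Big),\qquad \mathsf c_\al=\tfrac89\e^{-1}+O(\e^{-3/4}).
\]
\item \emph{\bf Regularity and decay.} We have $\om_{*,\al}=-\mathsf A_\al r^\al\Om_\al\in C^\al(\R^3)$, where $\mathsf A_\al=\mathsf A_{1/3}+O(\e^{1/4})$ for an explicit $\mathsf A_{1/3}>0$. The function $\Om_\al$ is locally $C^{1,\al}$ on $\{r\ge0\}$, and
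\[
|\Om_\al|+\ang x|\nabla\Om_\al|\les_\e\ang x^{-\al_*},\qquad \al_*=\tfrac13+\tfrac\e8+O(\e^{5/4}),\qquad \mathsf c_\al=\frac1{\al_*-\al}.
\]
\item \emph{\bf Limiting behavior.} With an absolute implicit constant,
\begin{equation}\label{limit}
\big|\ang z^{\e/8}\Om_\al(x)-W_0(z)\big|\les\e\,\ang z^{-\frac13+\delta\e}\Big(\frac{\ang x}{\ang z}\Big)^{\delta}\log^{3/4}(2+|z|).
\end{equation}
Hence $\Om_\al\to W_0(z)$ and $\om_{*,\al}\to-\mathsf A_{1/3}r^{1/3}W_0(z)$ locally uniformly as $\al\to\frac13$.
\end{enumerate}
In particular, a nontrivial $C^\al$ self-similar profile exists for every $\al\in(0,\frac13)$.
\end{thm}

\begin{thm}\label{thm2}
There is $\al_0<\frac13$ with the following property. Let $\al\in(0,\frac13)$, $\gamma=\max(\al,\al_0)$ and $\din>0$. Then there are initial data $\om_0^\theta=r^\gamma g$, with $g\in C_c^\infty(\R^3)$, velocity in $C^{1,\al}\cap L^2$ and $\|\om^\theta_0-\om_{*,\gamma}\|_{L^\infty}\les_\gamma\din$, whose solution blows up at a finite time $T$ and satisfies
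\[
\big\|(T-t)\,\om^\theta\big(t,\mathcal E(t)(T-t)^{\mathsf c_\gamma}x\big)-\om_{*,\gamma}(x)\big\|_{L^\infty}\les_\gamma\din(T-t)^{1/20},\qquad 0\le t<T .
\]
Here $\mathcal E\in C^1([0,T))$, $\mathcal E\asymp1$, and $|T-1|+\|\mathcal E-1\|_{L^\infty}\les_\gamma\din$.
\end{thm}

\begin{remark}[\bf Comparison with \cite{ChenII}]
Our $\Om_\al$ and $W_0$ have the opposite sign to the functions in \cite{ChenII}, and each error term above is smaller than the corresponding one there. In particular, \eqref{limit} implies the weighted estimate in \cite[Theorem 1.1(iii)]{ChenII} with $\beta(\al)=-\e/8$, because the parameters used there satisfy $\kappa>\frac34$, $\kappa_{\rm ag}>\delta$ and $\e_2>\delta\e$.

The limit in \cite{ChenII} is the solution of \eqref{1Dintro} produced with computer assistance in \cite{ChenI}. Ours is the solution produced in Proposition \ref{prop:1D}, which has all the properties listed in \cite[Theorem 2.1]{ChenII}. We prove that it is nondegenerate. We do not prove global uniqueness for \eqref{1Dintro}, and so do not claim that the two constructions give the same function.
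\end{remark}

\subsection{Organization}
Section \ref{s:setup} contains the equations and an outline, with attributions. Section \ref{s:1D} treats the 1D profile and Section \ref{s:BS} the Biot--Savart law. We estimate the fixed-point map in Section \ref{s:map}, and prove Theorems \ref{thm1} and \ref{thm2} in Sections \ref{s:profile} and \ref{s:blowup}. Only textbook results are quoted in the proofs.

\section{Profile equations and proof ideas}\label{s:setup}

\subsection{Biot--Savart law}
Let $\Om$ be odd in $z$. We regard functions of $(r,z)$ as functions of $y=(y_h,y_5)\in\R^4\times\R$, with $r=|y_h|$ and $z=y_5$. The velocity with vorticity $\om^\theta=-\kappa_\al r^\al\Om$ is given by
\begin{equation}\label{BS}
-\Delta_{\R^5}\psi=\kappa_\al r^{\al-1}\Om,\qquad u^r=r\psi_z,\qquad u^z=-2\psi-r\psi_r .
\end{equation}
Here $\psi$ is the Newtonian potential, with the kernel $\Gamma=(8\pi^2|y|^3)^{-1}$ antisymmetrized in $y_5$. We fix $\kappa_\al$ by
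\begin{equation}\label{kappa}
\frac4{\kappa_\al}=\int_0^\infty r^{2+\al}\big(r^{-3}-(1+r^2)^{-3/2}\big)dr .
\end{equation}

\subsection{3D profile equation}
Put $\mu=\frac{1-\al}2=\frac13+\frac\e2$. With $\Om$ we associate
\begin{equation}\label{defs}
\begin{gathered}
M=\psi_z(0),\qquad \phi=\psi/z,\qquad v=1+M-\phi,\qquad c=2+2M,\qquad q=c+\psi_z,\\
Q=(qr,\ 2vz-r\psi_r),\qquad B=2-2\mu(M-\psi_z),\qquad \Lambda=3\e M-2-2\al .
\end{gathered}
\end{equation}
Thus $Q=cx+u$. Under the dynamic rescaling
\begin{equation}\label{rescale}
\om^\theta(t,\Cl x)=-\kappa_\al\Cw r^\al\Om(s,x),\qquad \frac{ds}{dt}=\Cw,\qquad \pa_s\log\Cl=-c,\qquad \pa_s\log\Cw=\Lambda,
\end{equation}
equation \eqref{euler} becomes
\begin{equation}\label{dyn}
\pa_s\Om+Q\cdot\nabla\Om=B\Om .
\end{equation}
A steady state with $\Lambda>0$ gives a solution as in Theorem \ref{thm1}(i), with
\begin{equation}\label{params}
\mathsf A_\al=\frac{\kappa_\al}\Lambda,\qquad \mathsf c_\al=\frac c\Lambda=\frac1{\al_*-\al},\qquad\text{where }\al_*:=\frac{2\mu M-2}{c}.
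\end{equation}

\subsection{1D profile equation}
Functions on the positive $z$-axis are also viewed as functions of $\tau=\log z$. A prime denotes $\pa_\tau=z\pa_z$, and convolutions are taken in $\tau$. On the axis we have $v'=\phi-\psi_z$. So a steady state with $\Om/z\to1$ at the origin has the trace
\begin{equation}\label{Wv}
\Om(0,z)=\cW_\al[v]:=z\,v^{-\mu}\exp\Big(-(1+\mu)\int_{-\infty}^\tau(1-v^{-1})\Big),\qquad v=v(0,\cdot).
\end{equation}
Now suppose $\Om=W(z)$. Integration in $r$, scaling and \eqref{kappa} give $\psi(0,z)=\int_0^\infty(|z+y|^\al-|z-y|^\al)W(y)\,dy$. Equivalently, with $g=z^\al W$,
\begin{equation}\label{axis}
M-\phi(0,z)=k_\al*g,\qquad k_\al(\theta)=2\al-y^{1-\al}\big((1+y)^\al-|1-y|^\al\big)\Big|_{y=e^{-\theta}} .
\end{equation}
Write $k=k_{1/3}$ and $k_*(\theta)=\min(1,e^{2\theta})$. The following facts are read off from the formula. The kernel $k$ is absolutely continuous and increases to $\frac23$ on $[0,\infty)$. Moreover,
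\begin{equation}\label{kfacts}
\begin{gathered}
k(\theta)=-\sum_{j\ge1}a_je^{2j\theta}\quad(\theta\le0),\qquad a_j=2\binom{1/3}{2j+1}>0,\\
|k|\les k_*,\qquad |k_\al-k|\les\e k_*,\qquad \int|k'(\theta)|e^{3|\theta|/2}d\theta<\infty .
\end{gathered}
\end{equation}
Equation \eqref{1Dintro} holds with $V=zv$ if $W=\cW_{1/3}[v]$ and $v=1+k*(z^{1/3}W)$.

\subsection{Outline of proofs}
The normalization \eqref{defs}, the kernel \eqref{axis}, and the plan of lifting a limiting 1D profile with the help of an angular weight are due to Chen \cite{ChenI,ChenII}, building on \cite{HZ}. The steps are carried out differently here.

\smallskip\noindent{\bf Step 1. The 1D profile.}
The fixed-point map preserves complete monotonicity in $z^2$, so existence reduces to one moment inequality. This is a variant of the method of Huang--Qin--Wang--Wei \cite{HQWW}, who use monotonicity and convexity in $z^2$. The main new observation is that the linearized equation, written for the displacement of particles, has a positive kernel and an explicit supersolution. This replaces the computer-assisted contraction estimate.

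\smallskip\noindent{\bf Step 2. The 3D profile.}
Characteristics turn away from the axis at a rate $\e^{-1}$ times larger than the error made by treating the flow as one-dimensional. The error therefore integrates to $O(\e)$. The delicate term $r\psi_r$ in $Q$ disappears in the coordinate $Z=cz+\psi$, a quantity also used in \cite{SWZZ}. No derivative of $\Om$ enters the fixed-point argument, and regularity is recovered afterwards.

\smallskip\noindent{\bf Step 3. Blowup.}
As in \cite{ChenII,SWZZ,HL}, the linearization is a damped transport operator plus a compact operator. The unstable modes are removed by Brouwer's theorem, as in \cite{MRRS,HL}. We keep the nonlinear transport inside the propagator. It converges strongly to the linear one, which suffices on the range of a compact operator. The whole argument thus closes in one weighted $L^\infty$ norm.

\subsection{Notations}
We write $\rho=|x|$, $\ang a=(1+|a|^2)^{1/2}$ and $\tau_\pm=\max(\pm\tau,0)$. The arguments $z,\rho,\zeta$ of a function on the axis are lengths, while $\tau,\sigma$ are their logarithms. We always take $\e$ small. Up to Section \ref{s:fixed}, implicit constants are independent of $\e$. They are also independent of the parameters $K,K_1,K_2$ below, in terms of which $\e$ is chosen small.

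\section{The limiting 1D profile and its nondegeneracy}\label{s:1D}

\subsection{Existence}

\begin{prop}\label{prop:1D}
There is a smooth even function $v_0\ge1$ such that $W_0=\cW_{1/3}[v_0]$ is smooth and odd, and $g_0=z^{1/3}W_0$ and $p=v_0'$ satisfy
\begin{gather}
v_0-1=k*g_0,\qquad \frac{g_0'}{g_0}=\frac{4-p}{3v_0}\in\Big[-\frac23,\frac43\Big],\label{g0eq}\\
v_0-1\asymp p\asymp z^2,\quad g_0\asymp z^{4/3}\quad(\tau\le0),\notag\\
p\asymp g_0\asymp1,\quad |g_0-6|+|p-4|\les(1+\tau)^{-1/3}\quad(\tau\ge0).\label{g0as}
\end{gather}
\end{prop}

\begin{proof}
We use the following facts \cite[Chapters 1 and 3]{SSV}. The completely monotone functions are the Laplace transforms of positive measures. Bernstein functions, that is, nonnegative functions with completely monotone derivative, are closed under composition. If $b$ is Bernstein, then $b(u)/u$ and $e^{-b}$ are completely monotone.

\smallskip\noindent{\bf Gaussians.} Integrating over spheres in $\R^3$, we have for $|X|=z$
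\begin{equation}\label{riesz}
k*(z^{4/3}f)=\frac1{6\pi}\int_{\R^3}\big(|Y|^{-5/3}-|X-Y|^{-5/3}\big)f(|Y|)\,dY .
\end{equation}
Let $u=z^2$. Insert $|Y|^{-5/3}=C\int_0^\infty a^{-1/6}e^{-a|Y|^2}da$, convolve the Gaussians, and substitute $\theta=a/(a+\lambda)$. This gives
\begin{equation}\label{gauss}
k*(z^{4/3}e^{-\lambda u})=C\lambda^{-2/3}\int_0^1(1-e^{-\theta\lambda u})\,\theta^{-1/6}(1-\theta)^{-1/3}d\theta,\qquad C>0.
\end{equation}
Letting $\lambda\to0$, we also obtain
\begin{equation}\label{kzero}
\int_\R k(\theta)e^{-4\theta/3}d\theta=0 .
\end{equation}

\smallskip\noindent{\bf The fixed point.} The set $\mathcal P$ of probability measures on $[0,\infty)$ with mean at most $6$ is convex and weakly compact. For $\nu\in\mathcal P$ with mean $n$, put
\[
b(u)=\int\frac{1-e^{-\lambda u}}\lambda\,d\nu,\qquad f=\frac{\cW_{1/3}[1+b]}z=\exp\Big(-\frac13\log(1+b)-\frac23\int_0^u\frac b{1+b}\,\frac{du}u\Big).
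\]
The exponent is minus a Bernstein function, so $f=\int e^{-\lambda u}d\nu_f$ for a probability measure $\nu_f$. From $b=u-\frac n2u^2+o(u^2)$ we get $f=1-u+(1+\frac n3)u^2+o(u^2)$. Hence the moments $n_j=\int\lambda^jd\nu_f$ satisfy
\[
n_1=1,\qquad n_2=2+\tfrac23n\le6 .
\]
Let $\tilde\nu$ be the law of $\theta\lambda$ under the probability measure proportional to $\lambda^{1/3}\theta^{5/6}(1-\theta)^{-1/3}d\theta\,d\nu_f$. By \eqref{gauss}, $k*(z^{4/3}f)$ is a positive multiple of the function $\tilde b$ associated with $\tilde\nu$. Since moments are log-convex, the mean of $\tilde\nu$ is at most $n_{4/3}/n_{1/3}\le n_2/n_1\le6$. So $\tilde\nu\in\mathcal P$.

The map $\nu\mapsto\tilde\nu$ is weakly continuous. Indeed, $f$ depends continuously on $\nu$ at each point, hence $\nu_f$ is weakly continuous in $\nu$, and $n_2\le6$ makes $\lambda^{1/3}$ uniformly integrable. The Schauder--Tychonoff theorem gives a fixed point, for which $b=Ck*(z^{4/3}f)$. A dilation in $z$ makes $C=1$, and we set $v_0=1+b$.

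Concavity of $b$ in $u$ gives $0<p\le2(v_0-1)$. Then \eqref{g0eq} follows by differentiating \eqref{Wv}, and the bounds for $\tau\le0$ are clear. As functions on $\R^3$, $f$ is locally as regular as $v_0\in C^{1,1}$, while the Riesz potential \eqref{riesz} gains $\frac43$ derivatives. Hence both are smooth.

\smallskip\noindent{\bf Asymptotics.} We drop the subscript $0$ and let $\tau\ge0$. By \eqref{kfacts} and \eqref{g0eq}, $p=k'*g\les g$. Conversely, keeping only $\theta\le\frac12$ in \eqref{gauss},
\[
p\gtrsim u\int\lambda^{1/3}e^{-\lambda u/2}d\nu_f\gtrsim u^{5/3}\int\lambda e^{-\lambda u}d\nu_f=\tfrac12\big(\tfrac43g-g'\big)\ge\tfrac23\,g\,(1-v^{-1})\gtrsim g .
\]
Thus $p\asymp g$, and the equation $g'=g(4-p)/(3v)$ forces $g\asymp1$. It follows that $v\asymp1+\tau$ and $g'=O(1/v)$. Since $\int k'=\frac23$, we get $p=k'*g=\frac23g+O(1/v)$. Therefore
\[
(g-6)'=-\frac p{3v}(g-6)+O(v^{-2}),\qquad\text{that is,}\qquad \big(v^{1/3}(g-6)\big)'=O(v^{-5/3}).
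\]
The right side is integrable, which proves \eqref{g0as}.
\end{proof}

A completely monotone $f$ satisfies $|u^n\pa_u^nf(u)|\les_nf(u/2)$. Applied to $f$ and $\pa_ub$, this gives $|\pa_z^nW_0|\les_n\ang z^{-n-1/3}$ and $|\pa_z^{n+2}(zv_0)|\les_n\ang z^{-n-1}$. We will not need these bounds.

\subsection{Nondegeneracy}

\begin{prop}\label{prop:nondeg}
Let $h$ be continuous with $|h|\les\min(z,1)v_0^{7/4}$. If
\[
h=k*(g_0w),\qquad w=-\frac h{3v_0}-\frac43\int_{-\infty}^\tau\frac h{v_0^2},
\]
then $h=0$.
\end{prop}

\begin{proof}
We again drop the subscript $0$. The function $g w$ is $O(z^{7/3})$ at $0$ and $O(\tau^{3/4})$ at infinity. So \eqref{kfacts} improves the bound at $0$ to $h=O(z^2)$. Put $\eta=-v\int_{-\infty}^\tau h/v^2$. Then $|\eta'|\les pv$, and \eqref{g0eq} gives $h=p\eta-v\eta'$ and $gw=g'\eta+\frac13g\eta'$. Hence $\mathcal M\eta=0$, where
\[
\mathcal M\eta:=v\eta'-p\eta+k*\big(g'\eta+\tfrac13g\eta'\big).
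\]
Integrating by parts and using $p=k'*g$, we find
\[
\mathcal M\eta=v\eta'-\tfrac23k*(g\eta')-\int k'(\tau-\sigma)g(\sigma)\big(\eta(\tau)-\eta(\sigma)\big)d\sigma=v\eta'-\int N(\tau,\sigma)\eta'(\sigma)\,d\sigma .
\]
With $\theta=\tau-\sigma$, the kernel is
\[
N=\tfrac23k(\theta)g(\sigma)+\begin{cases}\ \ \int_0^\infty k'(\theta+a)\,g(\sigma-a)\,da,&\theta>0,\\[3pt]-\int_0^\infty k'(\theta-a)\,g(\sigma+a)\,da,&\theta<0.\end{cases}
\]

\smallskip\noindent{\bf The kernel is nonnegative.} Let $\theta<0$. We have $g(\sigma+a)\ge e^{-2a/3}g(\sigma)$ by \eqref{g0eq}. The series in \eqref{kfacts} then gives
\[
N\ge g(\sigma)\sum_{j\ge1}a_je^{2j\theta}\Big(\frac{2j}{2j+2/3}-\frac23\Big)>0 .
\]
Let $\theta>0$. If $k(\theta)\ge0$, both terms of $N$ are nonnegative. If $k(\theta)<0$, then $k<0$ on $(-\infty,\theta]$, so $\int_0^\infty k(\theta+a)e^{-4a/3}da>0$ by \eqref{kzero}. Using $g(\sigma-a)\ge e^{-4a/3}g(\sigma)$ and integrating by parts,
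\[
N\ge g(\sigma)\Big(-\tfrac13k(\theta)+\tfrac43\int_0^\infty k(\theta+a)e^{-4a/3}da\Big)>0 .
\]

\smallskip\noindent{\bf A supersolution.} Let $\eta_1=v(n+v)$ for a constant $n>0$, so that $\eta_1'=p(n+2v)>0$. From the definition of $\mathcal M$ and $k*g=v-1$,
\[
\mathcal M\eta_1=v^2p+\tfrac43(n+1)(v-1)+\tfrac13k*F,\qquad F=g\,\big(4(v-1)+pv\big)\ge0 .
\]
The negative part of $k$ is $O(e^{2\theta})$ and vanishes for large $\theta$. Also, $F$ is $O(z^{10/3})$ at $0$ and $O(\tau)$ at infinity. Hence $k*F\ge-C(v-1)$. For large $n$ we conclude that $\mathcal M\eta_1\ge v^2p\ge v\eta_1'/(n+2)$, that is,
\[
\int N(\tau,\sigma)\eta_1'(\sigma)\,d\sigma\le\Big(1-\frac1{n+2}\Big)v\eta_1' .
\]
The number $D=\sup|\eta'|/\eta_1'$ is finite. Since $v\eta'=\int N\eta'$ and $N\ge0$, it satisfies $D\le(1-\frac1{n+2})D$. So $\eta'=0$. As $\eta(-\infty)=0$, we get $\eta=0$ and $h=0$.
\end{proof}

\section{Weighted estimates for the Biot--Savart law}\label{s:BS}

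We need one estimate, whose main term $J$ is the analogue of the leading term in Elgindi's expansion \cite{Elg}. Call $g>0$ \emph{admissible} if $\int_0^\infty g\,d\rho/\rho<\infty$ and
\[
(\rho_1/\rho_2)^{1/10}\les g(\rho_2)/g(\rho_1)\les(\rho_2/\rho_1)^{4/3}\qquad(\rho_1\le\rho_2).
\]

\begin{lem}\label{lem:BS}
Let $g$ be admissible, and let $\Om$ be odd in $z$ with $|\Om|\le\rho^{-\al}g(\rho)(\rho/|z|)^{1/2}$. Put
\[
S=\kappa_\al r^{\al-1}\Om,\qquad J(\rho)=\frac3{8\pi^2}\int_{|y|>\rho}\frac{y_5}{|y|^5}S(y)\,dy .
\]
Then $M=J(0)$, and
\begin{gather}
|\rho\pa_\rho J|+|\psi_z(x)-J(\rho)|+|\phi(x)-J(\rho)|+|\psi_r(x)|\les g(\rho),\label{BS1}\\
[\nabla\psi]_{C^\al(\rho/2\le|y|\le2\rho)}\les\rho^{-\al}g(\rho).\label{BS2}
\end{gather}
The constants depend only on those in the definition of admissibility.
\end{lem}

\begin{proof}
By scaling, assume $\rho=g(1)=1$. We have $|S|\les|y|^{-1}g(|y|)a(y)$, where
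\[
a=(|y|/|y_h|)^{1-\al}+(|y|/|y_5|)^{1/2}
\]
is integrable on spheres. This bounds $\rho\pa_\rho J$. Now estimate $\nabla\psi=\nabla\Gamma*S$ on $\frac12\le|x|\le2$ by splitting $S$ at $|y|=\frac14$ and $|y|=4$.

The inner part has bounded mass, so its contribution is bounded in $C^1$. The middle part satisfies
\begin{equation}\label{morrey}
\int_{B(x,R)}|S|\les R^{4+\al}\qquad\text{for every ball }B(x,R).
\end{equation}
For a source with bounded support, \eqref{morrey} bounds $\nabla\Gamma*S$ in $C^\al$. Indeed, let $R=|x-\tilde x|$. Summation over dyadic shells bounds the increment from $x$ to $\tilde x$ by
\[
\sum_{\xi\in\{x,\tilde x\}}\int_{|y-\xi|<3R}|y-\xi|^{-4}|S|+R\int_{|y-x|>2R}|y-x|^{-5}|S|\les R^\al ,
\]
and the supremum is bounded in the same way.

In the outer part, expand $\nabla\Gamma(x-y)=\nabla\Gamma(-y)+\nabla^2\Gamma(-y)x+O(|y|^{-6})$, with the remainder measured in $C^1_x$. The first term gives $J(4)e_5=J(1)e_5+O(1)$. The second integrates to zero, because $S(-y)=-S(y)$. The third is integrable against $S$, because $g(|y|)\les|y|^{4/3}$.

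This proves the bounds on $\nabla\psi$, and $M=J(0)$ follows by letting $\rho\to0$. Finally, these bounds give $|\psi_z(r,\theta z)-J(\rho)|\les\theta^{-1/10}g(\rho)$ for $0<\theta\le1$. Since $\phi=\int_0^1\psi_z(r,\theta z)\,d\theta$, the bound on $\phi$ follows.
\end{proof}

\section{Estimates for the fixed-point map}\label{s:map}

\subsection{Approximate profile and linearized operator}
For $\e>0$ the function $v$ must saturate at a height of order $\e^{-1}$. We set
\[
\beta=\tfrac9{32}\e,\qquad\Theta=e^{-\beta(v_0-1)},\qquad\bar v=\beta^{-1}-(\beta^{-1}-1)\Theta .
\]
Then
\begin{equation}\label{vbar}
\bar v'=(1-\beta\bar v)p=(1-\beta)\Theta p,\qquad\bar v\asymp\min(1+\tau_+,\e^{-1}),\qquad0\le\frac1{\bar v}-\frac1{v_0}\le\beta\Big(1-\frac1{v_0}\Big).
\end{equation}
The last bound follows by integrating $(v_0-\bar v)'=\beta\bar vp$. We use three weights:
\[
m=\min(z,1)\,\bar v^{7/4},\qquad
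\ell=\begin{cases}z,&\tau\le0,\\(1+\tau)^{3/4}+\e^{1/4}\tau,&\tau>0,\end{cases}\qquad
d=\begin{cases}z^{5/4},&\tau\le0,\\(1+\tau)^{3/4}e^{-\e\tau},&\tau>0.\end{cases}
\]
Proposition \ref{prop:1D} and direct integration give
\begin{equation}\label{weights}
\begin{gathered}
v_0-1=4\tau_++O(\ell),\qquad\log\Theta=-\tfrac98\e\tau_++O(\e\ell),\\
\ell\les(1+\tau_+)^{3/4}(1+\e\tau_+),\qquad\e\ell\les\e^{1/4}(1+\e\tau_+),\\
g_0\Theta(1+\ell)\les d\les\bar v^{3/4},\qquad|k'|*d\les d,\qquad d+\int_{-\infty}^\tau d\les k_**d\les m .
\end{gathered}
\end{equation}
Let $X$ be the space of continuous functions of $\tau$ with finite norm $\|h\|=\sup|h|/m$. Define
\[
w[h]=-\frac h{3\bar v}-\frac43\int_{-\infty}^\tau\frac h{\bar v^2},\qquad Lh=k*\big(g_0\Theta\,w[h]\big).
\]
Then $|w[h]|\les\ell\|h\|$. So $\|L\|\les1$ and $|(Lh)'|\les d\,\|h\|$.

\begin{lem}\label{lem:inv}
The operator $L$ is compact on $X$, and $\|(I-L)^{-1}\|\les1$.
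\end{lem}

\begin{proof}
Compactness follows from $|(Lh)'|\les d\|h\|$ and the Arzel\`a--Ascoli theorem, since $d$ is integrable and $Lh=O(z^{5/4})\|h\|$ as $z\to0$. We claim that there is $T$, independent of $\e$, with
\begin{equation}\label{far}
|Lh(\tau)|\le\tfrac34m(\tau)\|h\|\qquad(|\tau|\ge T).
\end{equation}
For negative $\tau$ this follows from the bound just stated. Let $\tau>0$ and $\|h\|=1$. Then
\[
|w[h]|\le w_+:=\tfrac13\bar v^{3/4}+\tfrac43\int_0^\tau\bar v^{-1/4}+C .
\]
Since $|k-\frac23\mathbf 1_{\theta>0}|\les e^{-3|\theta|/2}$, we have $|Lh|\le\frac23\int_0^\tau g_0\Theta w_++C\bar v^{3/4}$. By \eqref{g0as}, outside a fixed interval $\frac23g_0\Theta\le1.01\bar v'$ and $1/p\le1.01/4$. As $\beta\bar v\le1$, \eqref{vbar} gives
\[
\bar v(\tau)-\bar v(\sigma)\le\bar v(\tau)\big(1-\beta\bar v(\sigma)\big)=\bar v(\tau)\,\bar v'(\sigma)/p(\sigma).
\]
Therefore
\[
\int_0^\tau\bar v'w_+\le\tfrac4{21}\bar v^{7/4}+\tfrac43\int_0^\tau\big(\bar v(\tau)-\bar v(\sigma)\big)\bar v(\sigma)^{-1/4}d\sigma+C\bar v\le1.01\big(\tfrac4{21}+\tfrac49\big)\bar v^{7/4}+C\bar v .
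\]
So $|Lh|\le\frac23\bar v^{7/4}+C\bar v$, which proves \eqref{far} for $T$ large and $\e$ small.

By the Fredholm alternative, it remains to prove $\|h\|\les\|h-Lh\|$. If this fails, there are $\e_n\to0$ and $h_n$ with $\|h_n\|=1$ and $\|h_n-Lh_n\|\to0$. The functions $Lh_n$ are locally equicontinuous, so along a subsequence $h_n\to h$ locally uniformly. By \eqref{far}, the supremum of $|h_n|/m$ is attained in $[-T,T]$, so $h\ne0$. By dominated convergence, $h$ satisfies the hypotheses of Proposition \ref{prop:nondeg}. This is a contradiction.
\end{proof}

\subsection{Estimates along $r=0$}

\begin{lem}\label{lem:axis}
Let $K\ge1$, $\|h\|\le K\e$, $W=\cW_\al[\bar v+h]$ and $g=z^\al W$. Then
\begin{gather}
W=W_0\exp\big(-\tfrac\e8\tau_++w[h]+O(\e\ell)\big),\label{ax1}\\
\|1+k_\al*g-\bar v-Lh\|\les\e,\label{ax2}\\
g\les\min(z^{1+\al},z^{-\e}),\qquad(\rho_1/\rho_2)^{C\e}\les g(\rho_2)/g(\rho_1)\les(\rho_2/\rho_1)^{4/3}\quad(\rho_1\le\rho_2).\label{ax3}
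\end{gather}
\end{lem}

\begin{proof}
By \eqref{Wv}, with all integrals taken over $(-\infty,\tau)$,
\[
\log\frac{\cW_\al[\bar v]}{W_0}=-\frac13\log\frac{\bar v}{v_0}+\frac43\int\Big(\frac1{\bar v}-\frac1{v_0}\Big)-\frac\e2\Big(\log\bar v+\int\Big(1-\frac1{\bar v}\Big)\Big).
\]
The last group equals $-\frac\e2\tau_++O(\e\ell)$. In the first integral, replace the factor $4$ by $p$. By \eqref{g0as} and \eqref{vbar}, this costs $O(\e\ell)$. Since $p/\bar v=(\log\bar v)'+\beta p$, the first two terms then sum to $\frac\beta3(v_0-1)=\frac38\e\tau_++O(\e\ell)$. This proves \eqref{ax1} for $h=0$. In general $|h|/\bar v\les K\e^{1/4}$, and Taylor's formula gives
\[
\log\big(W/\cW_\al[\bar v]\big)=w[h]+O(K^2\e^{5/4}\ell).
\]
So \eqref{ax1} holds. By \eqref{weights}, it can be rewritten as
\begin{equation}\label{gexp}
g=g_0\Theta\exp\big(\e\tau_-+w[h]+O(\e\ell)\big).
\end{equation}

Formula \eqref{gexp} gives the first bound in \eqref{ax3}, and also $g\asymp\min(z^{1+\al},1)$ for $\tau\le\e^{-1}$. For $\tau\ge\e^{-1}$ we have $\bar v+h\asymp\e^{-1}$. So \eqref{Wv} shows that $\log g$ changes there by $O(1+\e|\tau_1-\tau_2|)$ between any two points. This proves \eqref{ax3}.

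Next, expand the exponential in \eqref{gexp}. For $\tau>0$ the error is at most $C\Theta(\e\ell+K^2\e^2\ell^2)e^{CK\e\ell}$. For $\tau\le0$ it is at most $C\e(1+|\tau|)z^{4/3-\e}$. By \eqref{weights},
\[
|g-g_0\Theta(1+w[h])|\les\e d,\qquad g\les d .
\]
With \eqref{kfacts} and \eqref{weights}, this gives $k_\al*g=k*(g_0\Theta)+Lh+O(\e m)$. Finally, $|(\log\Theta)'|\les\e$, so
\[
\big(k*(g_0\Theta)-\bar v\big)'=\int k'(\theta)g_0(\tau-\theta)\big(\Theta(\tau-\theta)-\Theta(\tau)\big)d\theta+\beta\Theta p=O(\e g_0\Theta)=O(\e d).
\]
Integrating from $-\infty$ proves \eqref{ax2}.
\end{proof}

\subsection{Estimates along trajectories}
Let $\mathcal K$ be the set of pairs $(h,G)$ such that $h\in X$, $G$ is continuous on $\{r\ge0,\ z>0\}$, and
\[
\|h\|\le K_2\e,\qquad|G|\le K_1\e(\rho/z)^\delta .
\]
Given $(h,G)\in\mathcal K$, let $W,g$ be as in Lemma \ref{lem:axis}. Let $\Om=W(z)(1+G)$, extended oddly in $z$. Define $\psi,M,\phi,v,c,q,Q,B$ from $\Om$ by \eqref{BS} and \eqref{defs}, and put
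\[
\tilde v=v(0,\cdot),\qquad\tilde W=\cW_\al[\tilde v].
\]

\begin{prop}\label{prop:traj}
We have
\begin{equation}\label{into1}
\|\tilde v-\bar v-Lh\|\les(1+K_1)\e,\qquad Q\cdot x\ge\tfrac12\rho^2 .
\end{equation}
There is a continuous $\tilde\Om$ with $\frac d{ds}\tilde\Om=B\tilde\Om$ along the trajectories of $Q$ and $\tilde\Om/z\to1$ at the origin. For $z>0$ it satisfies
\begin{equation}\label{into2}
\tilde\Om=\tilde W(z)(1+\tilde G),\qquad|\tilde G|\les\e(\rho/z)^\delta .
\end{equation}
\end{prop}

\begin{proof}
In this proof, $g$ and $J$ without arguments mean $g(\rho)$ and $J(\rho)$.

\smallskip\noindent{\bf The velocity.} By \eqref{ax3}, Lemma \ref{lem:BS} applies to $\Om$ with the weight $Cg$, and to $WG$ with the weight $CK_1\e g$. Hence $WG$ contributes $O(K_1\e m)$ to $\tilde v$. With \eqref{axis} and \eqref{ax2}, this proves the first bound in \eqref{into1}. It follows that $\tilde v/\bar v$ is uniformly close to $1$. In particular,
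\[
\tilde v\ge\tfrac12,\qquad1+M=\tilde v(\infty)\asymp\e^{-1}.
\]
The part $W(z)$ of $\Om$ makes a positive contribution of size $g$ to $-\rho\pa_\rho J$, and $WG$ contributes $O(K_1\e g)$. Using \eqref{ax3} and \eqref{BS1}, we obtain
\begin{equation}\label{Jbig}
-\rho\pa_\rho J\asymp g,\qquad g/\e\les J\le M,\qquad\psi_z,\ \phi=J+O(g),\qquad q,\ c+\phi\in[c,2c].
\end{equation}
Thus $v\ge-C$ everywhere, and $|v-\tilde v(z)|\les gr/z$ for $r\le2z$. So for $z>0$,
\[
Q\cdot x\ge cr^2+z^2-Crz\ge\tfrac12\rho^2 .
\]

The vorticity is locally bounded, so $Q$ is locally log-Lipschitz. Its flow $X_s$ preserves the axis and the plane $z=0$, and $|X_s(x)|\le e^{s/2}\rho$ for $s\le0$. Put $Z=cz+\psi=(c+\phi)z$. Along the flow the terms containing $\psi_r$ cancel:
\begin{equation}\label{Zeq}
\dot r=qr,\qquad\dot Z=q\dot z+\psi_r\dot r=2qvz .
\end{equation}
We define
\begin{equation}\label{Omtilde}
\tilde\Om(x)=\frac Z{c+M}\exp\int_{-\infty}^0F(X_s(x))\,ds,\qquad F=B-\frac{2qv}{c+\phi}.
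\end{equation}
Lemma \ref{lem:BS} gives $F=O(\rho^{1+\al})$, so $\tilde\Om$ has the stated properties. On the axis it equals $\tilde W$, by \eqref{Wv}.

To prove \eqref{into2}, fix a trajectory in $\{r,z>0\}$ and let $A=\log(cr/Z)$. Then $r/z\in[e^A,2e^A]$. By \eqref{Zeq}, \eqref{Jbig} and $2v=c-2\phi$,
\begin{equation}\label{clock}
\dot A=\frac{3q\phi}{c+\phi}\asymp J,\qquad\text{hence}\qquad g\,ds\les\e\,dA .
\end{equation}
Also $A\to-\infty$ as $s\to-\infty$. We record that
\begin{equation}\label{Bv}
B=2(1+\mu)-2\mu v+O(g),\qquad\frac{\tilde W'}{\tilde W}=\frac{B(0,z)}{2\tilde v}=O(1).
\end{equation}

\smallskip\noindent{\bf Near the axis: $A\le0$.} Here $r\le2z$. By \eqref{BS1} and \eqref{BS2},
\[
\frac d{ds}\log\frac{\tilde\Om}{\tilde W(z)}=B(x)-\frac{B(0,z)}{2\tilde v(z)}\Big(2v(x)-\frac{r\psi_r}z\Big)=O(ge^{\al A}).
\]
Integrating with \eqref{clock} gives $\log(\tilde\Om/\tilde W(z))=O(\e)$.

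\smallskip\noindent{\bf Away from the axis: $A>0$.} Let $x_*$ be the point of the trajectory where $A=0$. Since $|Q|\les\rho/\e$, we have $|\dot J|\les g/\e\les\dot A$. Hence
\begin{equation}\label{phivar}
|\phi(x)-\phi(x_*)|\les1+A .
\end{equation}
We replace $z$ by $\zeta=Z/(c+\phi(x_*))$, which equals $z$ at $x_*$. By \eqref{Jbig}, \eqref{Zeq} and \eqref{phivar},
\begin{equation}\label{zeta}
\zeta/z\in[\tfrac12,2],\qquad\log(\zeta/z)=O(\e(1+A)),\qquad\frac d{ds}\log\zeta=2v+O(g).
\end{equation}
Let $\hat v=\tilde v(\zeta)$ and $\Xi=\log(\tilde\Om/\tilde W(\zeta))$, so that $\Xi=O(\e)$ at $x_*$. Equations \eqref{Wv}, \eqref{Bv} and \eqref{zeta} give
\begin{equation}\label{Xi}
\frac d{ds}\big(\Xi-\mu\log\hat v\big)=2(1+\mu)\frac{\hat v-v}{\hat v}+O(g),
\end{equation}
while \eqref{BS1} gives
\begin{equation}\label{vdiff}
v-\hat v=J(\zeta)-J(\rho)+O\big(g(\zeta)+g(\rho)\big).
\end{equation}

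Suppose first that $A\le\e^{-1}$. Since $\rho/\zeta\asymp e^A$, \eqref{ax3} shows that the function $g(\cdot)$ is $O(g(\rho))$ between $\zeta$ and $\rho$. So $|v-\hat v|\les(1+A)g$. Since $|\tilde v'(\zeta)|\les g(\zeta)$, we also have $|\frac d{ds}\log\hat v|\les(1+A)g$. By \eqref{clock} and \eqref{Xi},
\begin{equation}\label{two}
|\Xi|\les\e(1+A)^2\qquad(A\le\e^{-1}).
\end{equation}

For general $A$ an upper bound suffices. By \eqref{ax3} and \eqref{Jbig}, $g(\zeta)\les g(\rho)$ if $\log(\rho/\zeta)\le\e^{-1}$, and $g(\zeta)\les\e(J(\zeta)-J(\rho))$ otherwise. In both cases \eqref{vdiff} gives $\hat v-v\le Cg$. So the right side of \eqref{Xi} is at most $Cg$. Moreover, by \eqref{phivar}, $\hat v\le v+C\le\hat v(x_*)+C(1+A)$. Integrating \eqref{Xi}, we obtain
\begin{equation}\label{one}
e^\Xi\les(1+A)e^{C\e A}\qquad(A>0).
\end{equation}

By \eqref{Bv} and \eqref{zeta}, $1+\tilde G=\exp(\Xi+O(\e(1+A)))$. Use \eqref{two} when $\e(1+A)^2\le1$, and \eqref{one} otherwise. In both cases
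\[
|\tilde G|\les\e(1+A)^3e^{C\e A}\les\e e^{\delta A}\le\e(\rho/z)^\delta .\qedhere
\]
\end{proof}

\section{Construction of 3D profiles and their properties}\label{s:profile}

\subsection{The fixed point}\label{s:fixed}
Define
\[
\mathcal F(h,G)=\big((I-L)^{-1}(\tilde v-\bar v-Lh),\ \tilde G\big).
\]
Choose $K_1$ to be the constant in \eqref{into2}. Then choose $K_2=C(1+K_1)$, using \eqref{into1} and Lemma \ref{lem:inv}. Both are absolute constants, and $\mathcal F(\mathcal K)\subset\mathcal K$ for small $\e$.

Give $\mathcal K$ the topology of norm convergence in $h$ and locally uniform convergence in $G$. It is then a closed convex subset of a Fr\'echet space. Consider any sequence in $\mathcal K$. By Lemma \ref{lem:BS}, along a subsequence the stream functions $\psi_n$ converge in $C^1_{\rm loc}$. The fields $Q_n$ are uniformly locally log-Lipschitz, so their flows converge. The tails in \eqref{Omtilde} are uniformly small, so $\tilde G_n$ converges locally uniformly. The functions $\tilde v_n-\bar v$ converge in $X$, because
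\[
\tilde v_n=1+O(z^{1+\al}),\qquad\tilde v_n=1+M_n+O_\e(z^{-\e}).
\]
Since $L$ is compact, $\mathcal F(\mathcal K)$ is relatively compact. If $(h_n,G_n)$ itself converges, dominated convergence identifies $\lim\psi_n$ with the stream function of the limit. So $\mathcal F$ is continuous.

The Schauder--Tychonoff theorem gives a fixed point. There $\tilde v=\bar v+h$ and $\tilde G=G$, so $\tilde\Om=\Om$. This function is a steady state of \eqref{dyn}, and we call it $\Om_\al$. Since $1+M=\bar v(\infty)+h(\infty)$,
\begin{equation}\label{Masym}
M=\tfrac{32}9\e^{-1}+O(\e^{-3/4}),\qquad\Lambda=8+O(\e^{1/4}).
\end{equation}

\subsection{Regularity and decay}
From now on $\al$ is fixed, and constants may depend on it. Put $\e_*=\al_*-\al=\Lambda/c$, which is small and positive.

\begin{prop}\label{prop:reg}
The function $H=\Om_\al/z$ is locally $C^{1,\al}$ on $\{r\ge0\}$, and
\[
H(0)=1,\qquad H\asymp\ang x^{-1-\al_*},\qquad|\nabla H|\les\ang x^{-2-\al_*}.
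\]
\end{prop}

\begin{proof}
For $\rho\ge1$, Lemma \ref{lem:BS} gives $\frac d{ds}\log\rho=c+O(\rho^{-\e})$ and $F=-c(1+\al_*)+O(\rho^{-\e})$. By \eqref{into1}, these errors are integrable along trajectories. So \eqref{Omtilde} gives $H\asymp\ang x^{-1-\al_*}$.

Say that $f\in C^\sigma_n$ if $f\in C^\sigma(|x|\le2)$ and the functions $R^nf(R\,\cdot)$, $R\ge1$, are bounded in $C^\sigma(1\le|x|\le2)$. Here $C^0$ means bounded, $C^1$ means Lipschitz, and $C^{1+\sigma}$ means $C^{1,\sigma}$. Lemma \ref{lem:BS} with $g=\min(\rho^{1+\al},\rho^{-\e_*})$ gives $\psi\in C^{1+\al}_{\e_*-1}$. We alternate two implications.

\smallskip\noindent{\bf Elliptic step.} \emph{If $\Om_\al\in C^\sigma_{\al_*}$, with $0\le\sigma\le1$ and $\sigma+\al\ne1$, then $\psi_z,\phi\in C^{\sigma+\al}_{\e_*}$.}

Let $\chi$ be a smooth cutoff. By \eqref{morrey}, the map $f\mapsto\pa_z\Gamma*(r^{\al-1}\chi f)$ sends $L^\infty$ to $C^\al$. Moving $\pa_z$ onto $\chi f$ shows that it sends Lipschitz functions to $C^{1,\al}$. By real interpolation it sends $C^\sigma$ to $C^{\sigma+\al}$. Apply this to $\Om_\al$ on a ball, and to $R^{\al_*}\Om_\al(R\,\cdot)$ on an annulus. The remaining part of the rescaled $\psi_z$ is bounded and harmonic where $\chi=1$. This gives the claim for $\psi_z$.

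For $\phi$, use $\phi=\int_0^1\psi_z(r,\theta z)d\theta$ where $|x|\le2$ or $|z|\le2r$. Elsewhere use $\phi=\psi/z$.

\smallskip\noindent{\bf Transport step.} \emph{If $\psi_z,\phi\in C^\sigma_{\e_*}$ with $0<\sigma\le1$, then $H\in C^\sigma_{1+\al_*}$. If they are locally $C^{1,\al}$, so is $H$.}

The map $x\mapsto\xi=(r,Z/c)$ is a bi-Lipschitz $C^{1,\al}$ change of variables. By \eqref{Zeq}, the field $Q/q$ becomes $Y=(r,z-2\psi/c)$ in these coordinates. Thus $Y$ is locally $C^{1,\al}$, and
\[
DY=I+O(\ang\xi^{-\e_*}),\qquad DY(0)=\mathrm{diag}(1,a),\qquad a=\frac2{c+M}\in(0,1).
\]
Let $\Phi_s$ be the flow of $-Y$, and let $s_\xi=\log\ang\xi$. By \eqref{into1}, $DY-I$ is uniformly integrable along the part of a trajectory outside the unit ball. Likewise $DY-DY(0)$ is uniformly integrable inside any fixed ball. Gronwall's inequality gives
\[
\begin{aligned}
\ang{\Phi_s\xi}\asymp e^{s_\xi-s},\qquad|D\Phi_s(\xi)|&\les e^{-s}&&(0\le s\le s_\xi),\\
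|\Phi_s\xi|+\ang\xi|D\Phi_s(\xi)|&\les e^{-a(s-s_\xi)}&&(s\ge s_\xi).
\end{aligned}
\]
By \eqref{Omtilde},
\begin{equation}\label{logH}
\log H=\log\frac{c+\phi}{c+M}+\int_0^\infty(F/q)(\Phi_s\xi)\,ds .
\end{equation}
The function $F/q$ is a smooth function of $\psi_z$ and $\phi$, so it lies in $C^\sigma_{\e_*}$ up to a constant. Let $|\xi-\tilde\xi|\le\ang\xi/4$. The integrands at $\xi$ and $\tilde\xi$ differ by at most $C(|\xi-\tilde\xi|/\ang\xi)^\sigma$ times $e^{-\e_*(s_\xi-s)}$ for $s\le s_\xi$, and times $e^{-a\sigma(s-s_\xi)}$ for $s\ge s_\xi$. Integration in $s$ proves the first claim.

On a fixed ball, the equation for $D\Phi_s(\xi)-D\Phi_s(\tilde\xi)$ has a source of size $e^{-a(1+\al)s}|\xi-\tilde\xi|^\al$. So $\|\Phi_s\|_{C^{1,\al}}\les e^{-as}$ there. Since $F(0)=0$, \eqref{logH} then converges in $C^{1,\al}$, which proves the second claim.

\smallskip
Starting from $\sigma=0$, the two steps give $H\in C^\sigma_{1+\al_*}$ for $\sigma=\al,2\al,3\al$. Since $4\al>1$, the next round gives $\sigma=1$. One more round gives local $C^{1,\al}$ regularity.
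\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Proposition \ref{prop:1D} provides $W_0$. Items (i) and (ii) follow from \eqref{params}, \eqref{Masym} and Proposition \ref{prop:reg}, with $\mathsf A_{1/3}=\kappa_{1/3}/8$. The vorticity $r^\al\Om_\al e_\theta$ is in $C^\al(\R^3)$, because $r^\al e_\theta$ has finite $C^\al$ seminorm and $\al_*>\al$.

For (iii), let $z>0$. From $\Om_\al=W(1+G)$ and \eqref{ax1} we get, with absolute constants,
\[
|\ang z^{\e/8}\Om_\al-W_0|\les\e(1+\ell)e^{C\e\ell}\,W_0(z)(\rho/z)^\delta .
\]
By \eqref{weights}, $(1+\ell)e^{C\e\ell}\les(1+\tau_+)^{3/4}e^{\delta\e\tau_+}$. Since $W_0\asymp\min(z,z^{-1/3})$, we have $W_0(z)(\rho/z)^\delta\les\ang z^{-1/3}(\ang x/\ang z)^\delta$. This proves \eqref{limit}. The last assertion of the theorem follows from the inclusions between H\"older spaces.\qed

\section{Finite codimension stability and blowup}\label{s:blowup}

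We fix $\al$ so close to $\frac13$ that $\Lambda\in[7,9]$ for the profile. A bar now denotes a quantity associated with $\bar\Om=\Om_\al$.

\subsection{Dynamic rescaling and linearization}
We use the classical local theory \cite[Chapter 4]{MB}. Initial vorticity in $C^\al_c(\R^3)$ gives a unique Euler solution with velocity in $C^{1,\al}\cap L^2$ and compactly supported vorticity. The solution continues as long as $\int\|\om\|_{L^\infty}dt$ is finite. Its flow map solves an ODE in $C^{1,\al}$, and depends continuously on initial vorticities in $C^\al$ with support in a fixed ball.

Take $\om_0^\theta=-\mathsf A_\al r^\al\Om_0$, where $\Om_0\in C_c^\infty(\R^3)$ is axisymmetric and odd in $z$. Rescale by \eqref{rescale}, with $\Cl(0)=1$ and $\Cw(0)=1/\bar\Lambda$. In terms of $\varsigma(t)=\pa_ru^r(t,0)=\Cw M$, these equations read
\[
\pa_t\Cw=\Cw\big(3\e\varsigma-(2+2\al)\Cw\big),\qquad\pa_t\log\Cl=-2(\Cw+\varsigma).
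\]
They have positive solutions as long as the Euler solution exists. Equation \eqref{dyn} holds along characteristics. So $\Om$ is continuous, with compact support and $|\Om|\les\rho$ on compact time intervals.

The perturbation $f=\Om-\bar\Om$ satisfies
\begin{equation}\label{pert}
\pa_sf+Q\cdot\nabla f-Bf=\cU f:=(B-\bar B)\bar\Om-(Q-\bar Q)\cdot\nabla\bar\Om .
\end{equation}
By \eqref{defs}, $\cU$ is linear in $f$. Let $\al_1=\frac12(\al+\al_*)$ and $\varpi=\min(\rho^{3/2},\rho^{-\al_1})$. Let $E$ be the space of continuous functions, odd in $z$, such that $f/\varpi\to0$ at the origin and at infinity. Put
\[
\|f\|_E=\sup\frac{|f|}\varpi,\qquad\|f\|_*=\sup\frac{|f|}{\min(\rho,\rho^{-\al_1})}\le\|f\|_E .
\]
Let $\mathcal D\subset E$ consist of the functions that are smooth on $\R^3$ and have compact support away from the origin. It is dense in $E$.

Lemma \ref{lem:BS} with $g=\min(\rho^{1+\al},\rho^{\al-\al_1})$ gives
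\begin{equation}\label{QB}
|M-\bar M|+\frac{|Q-\bar Q|}\rho\les\|f\|_*,\qquad|B-\bar B|+\frac{|Q^z-\bar Q^z|}\rho\les\min(\rho^{1+\al},1)\|f\|_* .
\end{equation}
By Proposition \ref{prop:reg}, $\nabla\bar\Om$ is continuous and $|\pa_r\bar\Om|\les|z|$. So \eqref{QB} gives $|\cU f|\les\min(\rho^2,\rho^{-\al_*})\|f\|_*$, and \eqref{BS2} gives local equicontinuity. Hence \emph{$\cU$ maps sets bounded in $\|\cdot\|_*$ to relatively compact subsets of $E$.}

Let $\cS_f(s,s')$ be the propagator of $\pa_s+Q\cdot\nabla-B$, and let $\cS(s)$ be the one for $f=0$. These are strongly continuous on $E$, by the density of $\mathcal D$ and the bounds $|Q|\les\rho$, $|B|\les1$. If $f(0)\in E$, integration of \eqref{pert} along characteristics shows that $f$ is continuous with values in $E$, and
\begin{equation}\label{duh}
f(s)=\cS_f(s,0)f(0)+\int_0^s\cS_f(s,s')\,\cU f(s')\,ds' .
\end{equation}
In the same way, continuous dependence for Euler gives continuous dependence of $\cS_f$ (strongly), $\cU f$ and $f$ on data in a finite-dimensional affine family.

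\subsection{Linear stability estimates}

\begin{lem}\label{lem:prop}
Suppose that $\|f\|_*\le\eta$ on a time interval, where $\eta$ is small. Then for $s'\le s$ in that interval, and for $\varphi$ in a fixed compact subset of $E$,
\[
\|\cS_f(s,s')\|_{E\to E}\les e^{-\frac9{10}(s-s')},\qquad\|(\cS_f(s,s')-\cS(s-s'))\varphi\|_E\le o(1)\,e^{-\frac45(s-s')}.
\]
Here $o(1)\to0$ as $\eta\to0$, uniformly in $s,s',f,\varphi$.
\end{lem}

\begin{proof}
Along a trajectory, a transported function divided by $\varpi$ grows at the rate $B-Q\cdot\nabla\log\varpi$. Consider first $f=0$. At the origin, $\bar B=2$ and $\bar Q=(\bar q(0)r,2z)+o(\rho)$ with $\bar q(0)>2$. So the upper limit of the rate there is at most $2-3=-1$. At infinity the rate tends to $-\bar c(\al_*-\al_1)=-\bar\Lambda/2$.

By \eqref{QB}, the rate changes by $O(\eta)$ for general $f$. It is therefore bounded, and at most $-\frac9{10}$ outside a fixed annulus. Since $Q\cdot x\ge\frac14\rho^2$, a trajectory spends a bounded time in that annulus. This proves the first bound.

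Fix $s_0$. For $s-s'\le s_0$ and $\varphi\in\mathcal D$, the difference tends to zero uniformly, by \eqref{QB} and because $\bar Q$ is locally log-Lipschitz. Density and the first bound extend this to compact sets of $\varphi$. For $s-s'\ge s_0$, the first bound gives $Ce^{-s_0/10}e^{-\frac45(s-s')}$. Since $s_0$ is arbitrary, the second bound follows.
\end{proof}

Let $\cA$ be the generator of $\cS$ plus $\cU$. We use two facts on $C_0$-semigroups \cite[Sections IV.2 and V.3]{EN}. A compact perturbation of the generator does not change the essential growth bound. In a closed half-plane to the right of that bound, the spectrum consists of finitely many eigenvalues of finite algebraic multiplicity. Once these are projected out, the growth bound lies to the left of the half-plane.

Here the essential growth bound is at most $-\frac9{10}$. Choose $\lambda\in(\frac12,\frac45)$ so that $\cA$ has no spectrum with real part $-\lambda$. We obtain real invariant subspaces $E=E_u\oplus E_s$ with $\dim E_u<\infty$, and projections $\Pi_u,\Pi_s$. There are a Euclidean norm on $E_u$ and $\nu>0$ such that
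\begin{equation}\label{split}
\|e^{s\cA}\Pi_s\|\les e^{-(\lambda+\nu)s},\qquad\ang{\cA y,y}\ge(\nu-\lambda)|y|^2\quad(y\in E_u).
\end{equation}
Since $\mathcal D$ is dense, $\Pi_u\mathcal D=E_u$. So there is a linear map $\mathcal J:E_u\to\mathcal D$ with $\Pi_u\mathcal J=I$.

\subsection{Nonlinear stability and proof of Theorem \ref{thm2}}
By the inclusions between H\"older spaces, it suffices to treat $\gamma=\al$ close to $\frac13$. We may also assume that $\din$ is small.

\smallskip\noindent{\bf Initial data.} Let $\chi$ be a smooth radial cutoff equal to $1$ near the origin. By Proposition \ref{prop:reg}, $\bar\Om-z\chi\in E$. Approximating this function by an element of $\mathcal D$, we find $f_{\rm in}\in E$ with
\[
\bar\Om+f_{\rm in}\in C_c^\infty(\R^3),\qquad\|f_{\rm in}\|_E\le\din^2 .
\]
For $y_0\in E_u$ with $|y_0|\le\din$, take $f(0)=f_{\rm in}+\mathcal Jy_0$.

\smallskip\noindent{\bf Bootstrap.} Define
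\[
R(s)=\cS_f(s,0)f_{\rm in}+\big(\cS_f(s,0)-\cS(s)\big)\mathcal Jy_0+\int_0^s\big(\cS_f(s,s')-\cS(s-s')\big)\cU f(s')\,ds',
\]
and put $y=f-R$. By \eqref{duh}, $y(s)=\cS(s)\mathcal Jy_0+\int_0^s\cS(s-s')\,\cU(y+R)\,ds'$. Equivalently,
\begin{equation}\label{ymild}
y(s)=e^{s\cA}\mathcal Jy_0+\int_0^se^{(s-s')\cA}\,\cU R(s')\,ds' .
\end{equation}
Consider an interval $[0,s_1]$ on which
\begin{equation}\label{boot}
|\Pi_uy|\le\din e^{-\lambda s},\qquad\|f\|_E\le K\din e^{-\lambda s}.
\end{equation}
The images of the unit balls under $\cU$ and $\mathcal J$ are relatively compact. So Lemma \ref{lem:prop} gives
\[
\|R\|_E\le o(1)\,\din e^{-\lambda s}\qquad\text{as }\din\to0\text{ with }K\text{ fixed}.
\]
By \eqref{split} and \eqref{ymild}, $\|\Pi_sy\|_E\les\din e^{-\lambda s}$. Hence $\|f\|_E\le C\din e^{-\lambda s}$ with $C$ independent of $K$, once $\din$ is small. We take $K=2C$, large enough that the second bound in \eqref{boot} is strict at $s=0$. That bound then remains strict for as long as the first one holds.

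While \eqref{boot} holds on a bounded interval of $s$, both $\Cw^{-1}$ and $\|\om\|_{L^\infty}$ are bounded. So the Euler solution continues. Thus \eqref{boot} can fail only through its first inequality.

At a time when that inequality is an equality, \eqref{split} and \eqref{ymild} give
\[
\tfrac12\tfrac d{ds}|e^{\lambda s}\Pi_uy|^2\ge(\nu-o(1))\din^2>0 .
\]
So every exit is transversal. Suppose that the solution exits for every $y_0$. Then the exit time $s(y_0)$ is continuous, and it vanishes when $|y_0|=\din$. The map $y_0\mapsto e^{\lambda s(y_0)}\Pi_uy(s(y_0))$ would retract the closed ball onto its boundary, contrary to Brouwer's theorem. Hence \eqref{boot} holds for all $s\ge0$ for some $y_0$. If $E_u=\{0\}$, there is no exit and no choice is needed.

\smallskip\noindent{\bf Blowup.} For this solution, \eqref{QB} gives $M-\bar M=O(\din e^{-s/2})$. Let $T=\int_0^\infty\Cw^{-1}ds$. Integrating \eqref{rescale}, we find
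\[
(T-t)\,\Cw=\frac{1+O(\din e^{-s/2})}{\bar\Lambda},\qquad T-t=e^{-\bar\Lambda s+O(\din)},\qquad\Cl=e^{-\bar cs+O(\din)} .
\]
Thus $T=1+O(\din)$. The $C^1$ function $\mathcal E=\Cl(T-t)^{-\mathsf c_\al}$ is also $1+O(\din)$. Since $r^\al\varpi\le1$, the bound \eqref{boot} gives
\[
\|(T-t)\,\om^\theta(t,\Cl x)-\om_{*,\al}\|_{L^\infty}\les\din e^{-s/2}\les\din(T-t)^{1/20}.
\]
In particular, the vorticity blows up at time $T$. Finally, $\om_0^\theta=r^\al g$ with $g=-\mathsf A_\al(\bar\Om+f(0))\in C_c^\infty(\R^3)$, and $\om_0^\theta-\om_{*,\al}=-\mathsf A_\al r^\al f(0)=O(\din)$. This proves Theorem \ref{thm2}.\qed

\end{document}
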